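\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bfT}{\bm{T}}
\newcommand{\bfM}{\bm{M}}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
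\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pairs of kernels]{Pairs Of Kernels And The Characteristic Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an admissible kernel on the Euclidean unit ball and let $\ell$ be any diagonal kernel. We show that every pure $1/k$-contraction has a characteristic function through $\ell$ if and only if the nilpotent tuples of matrices among them do, and if and only if $1/\ell=Q(I-\Phi\Phi^*)Q^*$ for a contractive operator valued multiplier $\Phi$ of $H_k$. For $\ell=k$ the condition is the complete Nevanlinna-Pick property, as in the theorem of Bhattacharyya and Jindal. For two kernels, the decomposition was known to be equivalent only under strong regularity assumptions. We remove all of them. The underlying Beurling-Lax-Halmos theorem is proved for arbitrary kernels on an arbitrary set.

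There are two further results. Every complete Pick pair has the Beurling-Lax-Halmos property for the multiplier invariant subspaces of the target space, an implication left open by Luo, McCullough and Tsikalas. And, in contrast with the case of one kernel, tuples of bounded defect never suffice: for each $n$ there is a pair for which characteristic functions exist whenever the defect has rank at most $n$, but not always when it has rank $n+1$.
\end{abstract}

\maketitle

\section{Introduction}
Here we fix the terminology and describe what is already known. The main result is Theorem \ref{main}. It rests on Theorem \ref{general} and is complemented by Theorems \ref{CPBLH} and \ref{sharp}.

\subsection{Kernels and multipliers}
For a scalar or operator valued function $L$ on $X\times X$, we write $L\succeq0$ if $L$ is positive semi-definite. By Schur's theorem, this property is preserved by pointwise tensor products. A \emph{kernel} on the set $X$ is a scalar function $k\succeq 0$ with $k(x,x)>0$ for all $x$. Its Hilbert space is $H_k$, and $k_x=k(\cdot,x)$. Subspaces of Hilbert spaces are closed. The reproducing kernel $k_\cM$ of a subspace $\cM\subseteq H_k\otimes\cE$ is given by
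$$\la k_\cM(x,y)\eta,\xi\ra=\la P_\cM(k_y\otimes\eta),k_x\otimes\xi\ra .$$

If $\ell$ is another kernel on $X$, a function $\theta:X\to\cB(\cF,\cE)$ is a \emph{multiplier} from $H_\ell\otimes\cF$ to $H_k\otimes\cE$ when $M_\theta f=\theta f$ maps the first space into the second. Then $M_\theta^*(k_x\otimes\eta)=\ell_x\otimes\theta(x)^*\eta$. A function $\theta$ is a contractive multiplier exactly when $k(x,y)I-\ell(x,y)\theta(x)\theta(y)^*\succeq0$. The scalar multipliers of $H_k$ form a weak-$*$ closed subalgebra $\Mult(H_k)$ of $\cB(H_k)$, on which point evaluations are weak-$*$ continuous. \emph{Throughout, invariant subspaces live over $k$, and $\ell$ is the kernel of the domain.}

\subsection{Admissible kernels and $1/k$-contractions}
A kernel on the open unit ball $\bB_d\subseteq\bC^d$ is \emph{diagonal} if
$$k(z,w)=\sum_{\alpha\in\mathbb Z_+^d}a_\alpha z^\alpha\overline{w}^\alpha,\qquad a_0=1,\quad a_\alpha\ge0 .$$
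It is \emph{unitarily invariant} if it is a function of $\la z,w\ra$. Define $b_\alpha$ by the expansion $1-1/k=\sum_{\alpha\ne0}b_\alpha z^\alpha\overline w^\alpha$ near the origin.

\begin{definition}
A commuting tuple $\bfT=(T_1,\dots,T_d)$ on $\cH$ is a \emph{$1/k$-contraction} if
$$\Delta_{\bfT}^2=I-\sum_{\alpha\neq0}b_\alpha\bfT^\alpha\bfT^{*\alpha}$$
converges strongly and is positive. Its positive square root $\Delta_{\bfT}$ is the \emph{defect}. The tuple is \emph{pure} if moreover $\sum_\alpha a_\alpha\bfT^\alpha\Delta_{\bfT}^2\bfT^{*\alpha}=I$ strongly. A diagonal kernel $k$ is \emph{admissible} if all $a_\alpha$ are positive and the shift $\bfM_z=(M_{z_1},\dots,M_{z_d})$ on $H_k$ is bounded and is a $1/k$-contraction.
\end{definition}

Evaluation on monomials shows that the series for $\Delta^2_{\bfM_z}$, whenever it converges, is the projection onto the constants. For an admissible $k$ and a pure $1/k$-contraction $\bfT$, the map
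$$V_{\bfT}:\cH\to H_k\otimes\overline{\Ran}\,\Delta_{\bfT},\qquad V_{\bfT}h=\sum_\alpha a_\alpha z^\alpha\otimes\Delta_{\bfT}\bfT^{*\alpha}h,$$
is an isometry with $V_{\bfT}T_i^*=(M_{z_i}^*\otimes I)V_{\bfT}$; see \cite{AE, BJ1, GLTZ}. Thus $\Ker V_{\bfT}^*$ is shift invariant. The Fej\'er means of a multiplier of $H_k$ are polynomials which converge to it boundedly in the weak operator topology. Hence the shift invariant subspaces of $H_k\otimes\cE$ are the same as the $\Mult(H_k)$-invariant ones.

\subsection{Characteristic functions through a kernel}
The next definition is from \cite{BJ2}.

\begin{definition}
A pure $1/k$-contraction $\bfT$ \emph{admits a characteristic function through $\ell$} if $I-V_{\bfT}V_{\bfT}^*=M_\theta M_\theta^*$ for a multiplier $\theta$ from some $H_\ell\otimes\cF$ to $H_k\otimes\overline{\Ran}\,\Delta_{\bfT}$.
\end{definition}

For unitarily invariant $k=\ell$, Bhattacharyya and Jindal \cite[Theorem 3.4]{BJ1} proved that all pure $1/k$-contractions admit characteristic functions precisely when $k$ is a complete Nevanlinna-Pick kernel, and that the zero tuple alone decides the matter. Cartan domains are treated in \cite{EHP}. For two kernels, it is sufficient that $\ell$ be a complete Nevanlinna-Pick kernel with $k/\ell\succeq0$ \cite{BJ2}, in line with the Beurling type theorems of \cite{McT, CHS}.

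The closest results to ours are in two recent papers. Luo, McCullough and Tsikalas \cite[Theorem 1.2]{LMT} showed that the Beurling-Lax-Halmos property of a pair, a Leech type interpolation property, and a decomposition
\begin{equation}\label{agler}
\frac1{\ell(z,w)}=Q(z)\big(I-\Phi(z)\Phi(w)^*\big)Q(w)^*
\end{equation}
with $\Phi$ a contractive operator valued multiplier of $H_k$, are equivalent for \emph{strongly regular} pairs of holomorphic kernels. They also showed that \eqref{agler} need not come from a complete Nevanlinna-Pick kernel lying between $\ell$ and $k$. Building on this, Gu, Luo, Tsikalas and Zhou \cite[Theorem 1.5]{GLTZ} proved that \eqref{agler} is equivalent to the existence of characteristic functions under the following additional assumptions.
\begin{itemize}
\item Neither kernel has zeros, $\bfM_z$ is bounded on $H_\ell$, and $\Mult(H_\ell)\subseteq\Mult(H_k)$.
\item $k(z,w)/\|k_w\|\to0$ as $w\to\partial\bB_d$, and the shift on $H_k$ has Taylor spectrum $\overline{\bB}_d$.
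\item $1/\ell$ continues analytically to a larger ball.
\item $k(z,w)/k(r_nz,r_nw)\succeq0$ for a sequence $r_n\uparrow1$.
\end{itemize}
These exclude, for example, the Dirichlet kernel in the role of $\ell$ and every bounded kernel in the role of $k$. Theorem \ref{main} needs none of them. The regularity in \cite{LMT} serves a functional calculus and a dilation theorem, and we replace both by a duality argument.

\subsection{Complete Pick pairs}
\begin{definition}
A pair $(\ell,k)$ of kernels on $X$ is a \emph{complete Pick pair} if, for every finite $S\subseteq X$ and all $N\times N$ matrices $W_x$ with $k(x,y)I-\ell(x,y)W_xW_y^*\succeq0$ on $S$, there is a contractive multiplier $\theta$ from $H_\ell\otimes\bC^N$ to $H_k\otimes\bC^N$ with $\theta(x)=W_x$ on $S$.
\end{definition}

Padding with zeros extends this to rectangular matrices. The notion goes back to Shimorin \cite{Sh}. McCullough and Tsikalas \cite{MTs} characterized the diagonal holomorphic complete Pick pairs, and through their theorem such pairs are shown in \cite{LMT} to have the Beurling-Lax-Halmos property, under an invariance hypothesis. The implication for general pairs is stated as open in \cite[Section 1.3]{LMT}. We settle it in Section \ref{secCP}.

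\section{Factoring the projection onto an invariant subspace}
In this section $k$ and $\ell$ are arbitrary kernels on an arbitrary set $X$. The goal is Theorem \ref{general}.

\subsection{Dividing by a kernel}
\begin{definition}
We say that $\ell$ \emph{divides} a $\cB(\cE)$-valued $L\succeq0$ if $L=\ell\,\Gamma$ for some $\cB(\cE)$-valued $\Gamma\succeq0$. A subspace $\cM\subseteq H_k\otimes\cE$ is \emph{$\ell$-factorable} if $P_\cM=M_\theta M_\theta^*$ for a multiplier $\theta$ from some $H_\ell\otimes\cF$ to $H_k\otimes\cE$.
\end{definition}

So the $\ell$-factorable subspaces are the ranges of partially isometric multipliers. The first part of the next lemma is standard, see \cite[Lemma 2.1]{CHS}. The second part allows $\ell$ to have zeros.

\begin{lemma}\label{divide}
\leavevmode
\begin{enumerate}
\item $\cM$ is $\ell$-factorable if and only if $\ell$ divides $k_\cM$.
\item $\ell$ divides $L\succeq 0$ if and only if $h\otimes L\succeq0$ on $S$ whenever $S\subseteq X$ is finite and $h$ is a matrix valued function on $S\times S$ with $h(x,y)=h(y,x)^*$ and $\ell h\succeq0$.
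\end{enumerate}
Consequently, divisibility by $\ell$ can be checked on finite sets, and it passes to direct sums, to corners and to pointwise weak limits.
\end{lemma}

\begin{proof}
(1) If $P_\cM=M_\theta M_\theta^*$, then $k_\cM(x,y)=\ell(x,y)\theta(x)\theta(y)^*$. Conversely, if $k_\cM=\ell\,\Gamma$, factor $\Gamma(x,y)=\theta(x)\theta(y)^*$. Since $kI-k_\cM\succeq0$, the function $\theta$ is a multiplier, and the forms of $M_\theta M_\theta^*$ and $P_\cM$ agree on kernel functions.

(2) If $L=\ell\,\Gamma$, then $h\otimes L=(\ell h)\otimes\Gamma\succeq0$. For the converse, fix an orthonormal basis of $\cE$. Take members $\eta_1,\dots,\eta_p$ of it and a finite set $S$, and consider Hermitian matrices indexed by $S\times\{1,\dots,p\}$. Those of the form $[\ell(x,y)\gamma_{xa,yb}]$ with $\gamma\ge0$ form a convex cone, which is closed because $\ell(x,x)>0$. Suppose that $[\la L(x,y)\eta_b,\eta_a\ra]$ lies outside it. Separation gives a Hermitian matrix $h$ with
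$$\sum h_{xa,yb}\,\ell(x,y)\gamma_{xa,yb}\ge0\ \text{ for all }\gamma\geq 0,\qquad \sum h_{xa,yb}\la L(x,y)\eta_b,\eta_a\ra<0 .$$
Regard $h$ as a $p\times p$ matrix valued function on $S\times S$. The first condition says that $\ell h\succeq0$, and the second contradicts $h\otimes L\succeq0$.

Thus a suitable $\gamma$ exists on each finite index set. Its diagonal is prescribed and bounds the other entries. Tychonoff's theorem gives one positive semi-definite $\gamma$ for all points and all basis vectors. Its diagonal blocks are the bounded operators $L(x,x)/\ell(x,x)$, so all its blocks are bounded by the Cauchy-Schwarz inequality. They form the required $\Gamma$.
\end{proof}

\subsection{A factorization problem for multipliers}
Let $\cA$ be a unital weak-$*$ closed subalgebra of $\Mult(H_k)$. Write $\cA(\cF,\cG)$ for the weak-$*$ closed space of multipliers from $H_k\otimes\cF$ to $H_k\otimes\cG$ whose matrix coefficients lie in $\cA$. Such a multiplier also acts from $H_k\otimes\cE\otimes\cF$ to $H_k\otimes\cE\otimes\cG$, as the identity in the factor $\cE$. It maps $\cM\otimes\cF$ into $\cM\otimes\cG$ if $\cM\subseteq H_k\otimes\cE$ is $\cA$-invariant.

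\begin{definition}
A subspace of $H_k\otimes\bC^n$ is \emph{elementary} if its orthogonal complement is spanned by finitely many vectors of the form $k_x\otimes\eta$.
\end{definition}

Elementary subspaces are $\Mult(H_k)$-invariant. Solving interpolation problems by factoring weak-$*$ continuous functionals, with one positivity condition for each invariant subspace, is a known method; see Davidson and Hamilton \cite{DH} and, for tangential problems, \cite{RW, HR}. The point below is a small perturbation of the vector in the factorization. It makes assumptions on $k$ and $\cA$ unnecessary, and it also yields the reduction to elementary subspaces.

\begin{proposition}\label{leech}
Let $S\subseteq X$, let $A:S\to\cB(\cG,\bC^p)$ and $B:S\to\cB(\cF,\bC^p)$, and put $h(x,y)=A(x)A(y)^*-B(x)B(y)^*$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a contractive $\Phi\in\cA(\cF,\cG)$ with $A\Phi=B$ on $S$.
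\item[(b)] $h\otimes k_\cM\succeq0$ on $S$ for every $\cE$ and every $\cA$-invariant $\cM\subseteq H_k\otimes\cE$.
\end{enumerate}
If $\cA=\Mult(H_k)$, it is enough to have {\rm(b)} for elementary subspaces.
\end{proposition}

\begin{proof}
Given $\cM$, put $\kappa(x,\eta)=P_\cM(k_x\otimes\eta)$. The positivity of $h\otimes k_\cM$ means that
\begin{equation}\label{ineq}
\Big\|\sum_i\kappa(x_i,\eta_i)\otimes B(x_i)^*c_i\Big\|\le\Big\|\sum_i\kappa(x_i,\eta_i)\otimes A(x_i)^*c_i\Big\|
\end{equation}
for all finite families $x_i\in S$, $\eta_i\in\cE$, $c_i\in\bC^p$. The adjoint of $\Phi:\cM\otimes\cF\to\cM\otimes\cG$ sends $\kappa(x,\eta)\otimes\xi$ to $\kappa(x,\eta)\otimes\Phi(x)^*\xi$. So (a) implies (b).

Assume (b). By weak-$*$ compactness we may take $S$ finite. We may then take $\cG$ and $\cF$ finite dimensional, replacing them by the spans of the ranges of the $A(x)^*$ and of the $B(x)^*$. Let $(e_j)$ be an orthonormal basis of $\cF$, and suppose that (a) fails. The tuples $(A(x)\Phi(x))_{x\in S}$ with $\Phi$ contractive form a compact, convex, balanced set which misses $(B(x))_{x\in S}$. Hence there are $c_{x,j}\in\bC^p$ such that
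$$\sum_{x,j}\la B(x)e_j,c_{x,j}\ra=1,$$
while the weak-$*$ continuous functional
$$\Lambda(\Phi)=\sum_{x,j}\la A(x)\Phi(x)e_j,c_{x,j}\ra$$
has norm less than $1$ on $\cA(\cF,\cG)$. The predual of this space is a quotient of the trace class, so $\Lambda$ is implemented by an operator of trace norm less than $1$. In other words, there are a Hilbert space $\cE_1$ and vectors
$$f^0=\sum_jf_j^0\otimes e_j\in H_k\otimes\cE_1\otimes\cF,\qquad g\in H_k\otimes\cE_1\otimes\cG$$
of norm less than $1$ with $\Lambda(\Phi)=\la\Phi f^0,g\ra$.

Choose a finite set $Z\supseteq S$ and let $u=(k_y)_{y\in Z}\in H_k\otimes\bC^Z$. Put
$$\cE=\cE_1\oplus(\bC^Z\otimes\cF),\qquad f_j=f_j^0\oplus\varepsilon(u\otimes e_j)\in H_k\otimes\cE,\qquad f=\sum_jf_j\otimes e_j,$$
with $\varepsilon>0$ so small that $\|f\|<1$. We still have $\Lambda(\Phi)=\la\Phi f,g\ra$. For $x\in S$ we have $u(x)\ne0$, so the vectors $f_j(x)$ are linearly independent. Pick $\eta_{x,j}\in\cE$ with $\la f_i(x),\eta_{x,j}\ra=\delta_{ij}$. Let $\cM$ be the closure of $\sum_j\cA f_j$, and put
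$$v_A=\sum_{x,j}\kappa(x,\eta_{x,j})\otimes A(x)^*c_{x,j},\qquad v_B=\sum_{x,j}\kappa(x,\eta_{x,j})\otimes B(x)^*c_{x,j}.$$
The choice of the $\eta_{x,j}$ gives
$$\la\Phi f,v_A\ra=\Lambda(\Phi)=\la\Phi f,g\ra\quad\text{for all }\Phi\in\cA(\cF,\cG),\qquad \la f,v_B\ra=1 .$$
The vectors $\Phi f$ are dense in $\cM\otimes\cG$. Therefore $v_A$ is the projection of $g$ onto $\cM\otimes\cG$, and $\|v_A\|<1$. By \eqref{ineq}, $1\le\|f\|\|v_B\|\le\|f\|\|v_A\|<1$. This contradiction proves (a).

Now let $\cA=\Mult(H_k)$ and assume (b) only for elementary subspaces. Suppose first that $X$ is finite. In the argument above we can take $\cE_1$ finite dimensional and $Z=X$. We claim that then
$$\cM=\{F\in H_k\otimes\cE:\ F(x)\in\operatorname{span}_j f_j(x)\text{ for all }x\in X\}.$$
Indeed, an element of the right side is $\sum_j\varphi_jf_j$ for some functions $\varphi_j$. Its component in $H_k\otimes\bC^X\otimes\cF$ shows that $\varphi_jk_y\in H_k$ for all $y$. The $k_y$ span $H_k$, so each $\varphi_j$ is a multiplier. The other inclusion is clear. Thus the only subspace used in the argument is elementary, and (a) follows.

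For general $X$, let $Z\subseteq X$ be finite. The space $H_{k|_Z}$ is identified with the span of the $k_x$, $x\in Z$. So the kernel of an elementary subspace for $k|_Z$ is the restriction of the kernel of an elementary subspace for $k$. The finite case gives a contractive multiplier $\Phi_Z$ for $k|_Z$ with $A\Phi_Z=B$ on $S\cap Z$. Its values are contractions. Extend it by zero to a function on $X$, and let $\Phi$ be a cluster point of the net $(\Phi_Z)$ for pointwise weak operator convergence. Then $A\Phi=B$ on $S$. The inequalities
$$\Big\|\sum_ik_{x_i}\otimes\Phi_Z(x_i)^*\xi_i\Big\|\le\Big\|\sum_ik_{x_i}\otimes\xi_i\Big\|\qquad(x_i\in Z)$$
pass to $\Phi$ by weak lower semicontinuity of the norm. Hence $\Phi$ is a contractive multiplier.
\end{proof}

\subsection{The Beurling-Lax-Halmos property}
\begin{thm}\label{general}
Let $k$ and $\ell$ be kernels on a set $X$, and let $\cA$ be a unital weak-$*$ closed subalgebra of $\Mult(H_k)$. The following are equivalent.
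\begin{enumerate}
\item Every $\cA$-invariant subspace of every $H_k\otimes\cE$ is $\ell$-factorable.
\item Whenever $S\subseteq X$ and $A:S\to\cB(\cG,\bC^p)$, $B:S\to\cB(\cF,\bC^p)$ satisfy
$$\ell(x,y)\big(A(x)A(y)^*-B(x)B(y)^*\big)\succeq0\quad\text{on }S,$$
there is a contractive $\Phi\in\cA(\cF,\cG)$ with $A\Phi=B$ on $S$.
\end{enumerate}
If $\ell$ has no zeros, they are equivalent to
\begin{enumerate}
\item[(3)] For each finite $S\subseteq X$ there are $Q:S\to\cB(\cG,\bC)$ and a contractive $\Phi\in\cA(\cF,\cG)$ such that \eqref{agler} holds on $S\times S$.
\end{enumerate}
When {\rm(3)} holds, one can take $S=X$ if and only if $1/\ell$ is a difference of two positive semi-definite functions. If $\cA=\Mult(H_k)$, then {\rm(1)} and {\rm(2)} are also equivalent to
\begin{enumerate}
\item[(4)] Every elementary subspace is $\ell$-factorable.
\end{enumerate}
\end{thm}

\begin{proof}
If $k_\cM=\ell\,\Gamma$ and $\ell h\succeq0$, then $h\otimes k_\cM\succeq0$. Hence Proposition \ref{leech} gives $(1)\Rightarrow(2)$, and also $(4)\Rightarrow(2)$ when $\cA=\Mult(H_k)$. In that case $(1)\Rightarrow(4)$ is trivial.

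Assume (2), and let $h$ be as in Lemma \ref{divide}(2). A Hermitian matrix is a difference of positive ones, so $h(x,y)=A(x)A(y)^*-B(x)B(y)^*$ for some $A$ and $B$. By (2) and Proposition \ref{leech}, $h\otimes k_\cM\succeq0$ for every $\cA$-invariant $\cM$. Lemma \ref{divide} gives (1).

Let $\ell$ have no zeros. If $1/\ell$ is a difference of positive semi-definite functions on $S$, as it is for finite $S$, write $1/\ell(x,y)=Q(x)Q(y)^*-B(x)B(y)^*$. The product of this with $\ell$ is $1\succeq0$. So (2) gives $B=Q\Phi$, which is \eqref{agler}. Conversely, \eqref{agler} exhibits $1/\ell$ as such a difference. Finally, if (3) holds, Proposition \ref{leech} with $A=Q$ and $B=Q\Phi$ gives $k_\cM/\ell\succeq0$ on every finite set, and (1) follows.
\end{proof}

\begin{remark}
Only finite sets and matrices were used in $(2)\Rightarrow(1)$. So for $\cA=\Mult(H_k)$, condition (2) is equivalent to the complete pseudo-Leech property of \cite{LMT}. Theorem \ref{general} thus frees the equivalence of items (i), (iii) and (v) of \cite[Theorem 1.2]{LMT} from analyticity and regularity. That paper uses $\Mult(H_\ell)$-invariant subspaces, which for its regular pairs coincide with the $\Mult(H_k)$-invariant ones. Whenever $\Mult(H_\ell)\subseteq\Mult(H_k)$, they are covered by taking for $\cA$ the weak-$*$ closure of $\Mult(H_\ell)$.
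\end{remark}

\section{A characterization of pairs which admit characteristic functions}
We return to the ball. In this section $k$ is admissible and $\ell$ is any diagonal kernel. A pure $1/k$-contraction $\bfT$ admits a characteristic function through $\ell$ exactly when $\Ker V_{\bfT}^*$ is $\ell$-factorable.

\subsection{Sufficiency of the decomposition}
A decomposition of $1/\ell$ produces the characteristic function by a formula.

\begin{proposition}\label{formula}
Suppose that \eqref{agler} holds on $\bB_d\times\bB_d$, where $Q:\bB_d\to\cB(\cG,\bC)$ and $\Phi$ is a contractive multiplier from $H_k\otimes\cF$ to $H_k\otimes\cG$. Let $\cM\subseteq H_k\otimes\cE$ be shift invariant, let $R:\cM\otimes\cF\to\cM\otimes\cG$ be multiplication by $\Phi$, and let $D=(I-RR^*)^{1/2}$. Then
$$\theta(z)f=(I_\cE\otimes Q(z))\big((Df)(z)\big),\qquad f\in\cM\otimes\cG,$$
defines a multiplier from $H_\ell\otimes(\cM\otimes\cG)$ to $H_k\otimes\cE$ with $M_\theta M_\theta^*=P_\cM$.
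\end{proposition}

\begin{proof}
We have $\theta(w)^*\eta=D\big(P_\cM(k_w\otimes\eta)\otimes Q(w)^*1\big)$. The operator $R^*$ acts on the vector in parentheses by applying $\Phi(w)^*$ to its second factor. Hence
$$\theta(z)\theta(w)^*=k_\cM(z,w)\,Q(z)\big(I-\Phi(z)\Phi(w)^*\big)Q(w)^*=k_\cM(z,w)/\ell(z,w).$$
Now argue as in Lemma \ref{divide}(1).
\end{proof}

\subsection{Necessity of the decomposition}
The following description of compressions is taken from the proof of \cite[Theorem 1.4]{GLTZ}.

\begin{lemma}\label{compress}
Let $\cN\subseteq H_k\otimes\cE$ be co-invariant, let $\bfT$ be the compression of $\bfM_z\otimes I$ to $\cN$, and let $\cE_0$ be the closure of $\{f(0):f\in\cN\}$. Then $\bfT$ is a pure $1/k$-contraction, and there is a unitary $U:\overline{\Ran}\,\Delta_{\bfT}\to\cE_0$ with
$$\cN^\perp=(I\otimes U)\Ker V_{\bfT}^*\ \oplus\ (H_k\otimes\cE_0^\perp).$$
\end{lemma}

\begin{proof}
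The operator $\bfT^\alpha\bfT^{*\alpha}$ is the compression of $\bfM_z^\alpha\bfM_z^{*\alpha}\otimes I$. So $\bfT$ is a $1/k$-contraction and $\|\Delta_{\bfT}f\|=\|f(0)\|$. Define $U\Delta_{\bfT}f=f(0)$. For $f=\sum z^\alpha\otimes f_\alpha\in\cN$ we get $U\Delta_{\bfT}\bfT^{*\alpha}f=f_\alpha/a_\alpha$. Hence $\sum a_\alpha\|\Delta_{\bfT}\bfT^{*\alpha}f\|^2=\|f\|^2$, which is purity, and $(I\otimes U)V_{\bfT}f=f$, which gives the formula.
\end{proof}

The second summand is what called for a boundary condition on $k$ in \cite{GLTZ}. We deal with it by means of $2\times2$ matrices. A tuple is \emph{nilpotent} if $\bfT^\alpha=0$ for all large $|\alpha|$.

\begin{proposition}\label{nilp}
If every nilpotent pure $1/k$-contraction on a finite dimensional space admits a characteristic function through $\ell$, then every elementary subspace is $\ell$-factorable.
\end{proposition}

\begin{proof}
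We use the permanence properties in Lemma \ref{divide} throughout. For $\varepsilon>0$, the span $\cN_\varepsilon$ of the orthogonal vectors $1\otimes e_1$ and $z_1\otimes e_1+\varepsilon(1\otimes e_2)$ is co-invariant in $H_k\otimes\bC^2$. Its compression is nilpotent and $\cE_0=\bC^2$. By Lemma \ref{compress}, $\cN_\varepsilon^\perp$ is $\ell$-factorable. The $(2,2)$ entry of its kernel is
$$k(z,w)-\frac{\varepsilon^2}{\|z_1\|^2+\varepsilon^2}.$$
Letting $\varepsilon\to0$, we see that $\ell$ divides $k$. So $H_k\otimes\cE_0^\perp$ is always $\ell$-factorable. By Lemma \ref{compress} again, $\cN^\perp$ is $\ell$-factorable for every finite dimensional co-invariant subspace $\cN$ consisting of polynomials.

Let $\cM\subseteq H_k\otimes\bC^n$ be elementary. It has finite codimension, so the polynomials in $\cM$ are dense in $\cM$. They form a finitely generated module, by Hilbert's basis theorem. Thus $\cM=\overline{\Ran}\,M_P$ for an $n\times m$ matrix polynomial $P$. For $\varepsilon>0$ and $N\ge0$ put
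$$\cN_{\varepsilon,N}=\{(\varepsilon f,-M_P^*f): f\in\bC[z]\otimes\bC^n,\ \deg f\le N\}\subseteq H_k\otimes\bC^{n+m}.$$
The operator $M_P^*$ commutes with the backward shifts and does not raise degrees. So $\cN_{\varepsilon,N}$ is a finite dimensional co-invariant space of polynomials. As $N\to\infty$, the spaces $\cN_{\varepsilon,N}^\perp$ decrease to
$$\{(M_Pg,\varepsilon g):g\in H_k\otimes\bC^m\},$$
which is therefore $\ell$-factorable. The upper left corner of the projection onto this space is $M_P(M_P^*M_P+\varepsilon^2I)^{-1}M_P^*$. It converges strongly to $P_\cM$ as $\varepsilon\to0$. Hence $\ell$ divides $k_\cM$.
\end{proof}

\begin{thm}\label{main}
Let $k$ be an admissible kernel and $\ell$ a diagonal kernel on $\bB_d$. The following are equivalent.
\begin{enumerate}
\item Every nilpotent pure $1/k$-contraction on a finite dimensional space admits a characteristic function through $\ell$.
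\item The kernel $\ell$ has no zeros, and there are a holomorphic $Q:\bB_d\to\cB(\cG,\bC)$ and a contractive multiplier $\Phi$ from $H_k\otimes\cF$ to $H_k\otimes\cG$ such that
$$\frac1{\ell(z,w)}=Q(z)\big(I-\Phi(z)\Phi(w)^*\big)Q(w)^*\qquad(z,w\in\bB_d).$$
\item Every shift invariant subspace of every $H_k\otimes\cE$ is $\ell$-factorable.
\item Every pure $1/k$-contraction admits a characteristic function through $\ell$.
\end{enumerate}
If $1/\ell=\sum c_\alpha z^\alpha\overline w^\alpha$, then in {\rm(2)} one can always take the row $Q(z)=(\sqrt{c_\alpha}\,z^\alpha)_{c_\alpha>0}$.
\end{thm}

\begin{proof}
Proposition \ref{formula} gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(4)\Rightarrow(1)$ are immediate. Assume (1). By Proposition \ref{nilp}, condition (2) of Theorem \ref{general} holds with $\cA=\Mult(H_k)$.

Suppose that $\ell(z,w)=0$. Apply that condition on $S=\{z,w\}$ with $A=1$, $B(z)=1$ and $B(w)=0$; the relevant matrix is $\operatorname{diag}(0,\ell(w,w))$. We obtain a holomorphic function $\varphi$ with $|\varphi|\le1$, $\varphi(z)=1$ and $\varphi(w)=0$, contrary to the maximum principle. So $\ell$ has no zeros.

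Now $1/\ell(z,\overline w)$ is holomorphic on the complete Reinhardt domain $\bB_d\times\bB_d$, so its Taylor series converges absolutely and locally uniformly there. The rows $Q(z)=(\sqrt{c_\alpha}z^\alpha)_{c_\alpha>0}$ and $B(z)=(\sqrt{-c_\alpha}z^\alpha)_{c_\alpha<0}$ are therefore holomorphic, and $1/\ell(z,w)=Q(z)Q(w)^*-B(z)B(w)^*$. Theorem \ref{general}(2) with $S=\bB_d$ gives $B=Q\Phi$ for a contractive multiplier $\Phi$.
\end{proof}

\begin{remark}\label{single}
If $1-1/\ell\succeq0$, the row $Q$ is the constant $1$ and (2) reduces to $k/\ell\succeq0$. This is the situation of \cite{BJ2}. If $\ell=k$, a characteristic function for the zero tuple gives $k-1=k\Gamma$ with $\Gamma\succeq0$, that is, $1-1/k\succeq0$. Then (2) holds with $Q=1$, and we recover \cite[Theorem 3.4]{BJ1}.
\end{remark}

\section{Sufficiency of the complete Pick property for pairs}\label{secCP}
Again $k$ and $\ell$ are arbitrary kernels on a set $X$. By Theorem \ref{general} it is enough to factor elementary subspaces. These are defined by tangential conditions, so we first show that the complete Pick property implies its own tangential version.

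\subsection{Tangential interpolation}
We use Parrott's theorem \cite{P} in the following form. Let $\cN\subseteq\cH_1$ be a subspace and $P$ an orthogonal projection on $\cH_2$. If $R:\cN\to\cH_2$ and $R':\cH_1\to P\cH_2$ are contractions with $PR=R'|_\cN$, then $R$ extends to a contraction $\widetilde R:\cH_1\to\cH_2$ with $P\widetilde R=R'$. For a single kernel, its combination with an induction on the number of points is familiar from \cite[Chapter 7]{AM}.

\begin{lemma}\label{tang}
Let $(\ell,k)$ be a complete Pick pair, let $S\subseteq X$ be finite, and let $\cE,\cF$ be finite dimensional. Suppose that subspaces $\cE_x\subseteq\cE$ and linear maps $Y_x:\cE_x\to\cF$ satisfy
\begin{equation}\label{feasible}
\Big\|\sum_{x\in S}\ell_x\otimes Y_x\xi_x\Big\|\le\Big\|\sum_{x\in S}k_x\otimes\xi_x\Big\|\qquad(\xi_x\in\cE_x).
\end{equation}
Then there is a contractive multiplier $\theta$ from $H_\ell\otimes\cF$ to $H_k\otimes\cE$ with $\theta(x)^*|_{\cE_x}=Y_x$ for $x\in S$.
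\end{lemma}

\begin{proof}
We use induction on $|S|$, starting with $\theta=0$ for the empty set. Let $\cN$ be the span of the spaces $k_x\otimes\cE_x$. By \eqref{feasible}, $R(k_x\otimes\xi)=\ell_x\otimes Y_x\xi$ defines a contraction on $\cN$.

Fix $z\in S$. By the induction hypothesis, some contractive multiplier $\psi$ solves the problem on $S\setminus\{z\}$. Let $P$ be the projection of $H_\ell\otimes\cF$ onto $(\ell_z\otimes\cF)^\perp$. Then $PR=PM_\psi^*|_\cN$. Indeed, $R$ and $M_\psi^*$ agree on $k_x\otimes\cE_x$ for $x\ne z$, and both sides vanish on $k_z\otimes\cE_z$. Parrott's theorem extends $R$ to a contraction $\widetilde R$ on $H_k\otimes\cE$ with $P\widetilde R=PM_\psi^*$. In particular $P\widetilde R(k_z\otimes\xi)=0$ for every $\xi\in\cE$. Hence
$$\widetilde R(k_z\otimes\xi)=\ell_z\otimes\widetilde Y_z\xi$$
for a linear extension $\widetilde Y_z:\cE\to\cF$ of $Y_z$.

We have enlarged $\cE_z$ to $\cE$, keeping \eqref{feasible} and the data at the other points. Do this at each point of $S$ in turn, applying the induction hypothesis afresh each time. In the end $\cE_x=\cE$ for all $x\in S$, and \eqref{feasible} is the Pick condition for $W_x=Y_x^*$. The complete Pick property supplies $\theta$.
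\end{proof}

\subsection{Invariant subspaces}
The one point step in the next proof is in the spirit of the necessary conditions for abstract pairs obtained in \cite{MTs}.

\begin{thm}\label{CPBLH}
Let $(\ell,k)$ be a complete Pick pair on a set $X$. Then every $\Mult(H_k)$-invariant subspace of every $H_k\otimes\cE$ is $\ell$-factorable.
\end{thm}

\begin{proof}
By Theorem \ref{general} we may assume that $\cE$ is finite dimensional and that $\cM^\perp$ is spanned by spaces $k_x\otimes\cE_x$, with $x$ in a finite set $S_0$. By Lemma \ref{divide} it suffices to find, for each finite $S$, a finite dimensional $\cF$ and $\theta:S\to\cB(\cF,\cE)$ with
\begin{equation}\label{onS}
k_\cM(x,y)=\ell(x,y)\theta(x)\theta(y)^*\qquad(x,y\in S).
\end{equation}
This is vacuous for the empty set. Suppose it holds for $S$, and let $z\notin S$.

Prescribe $Y_x=\theta(x)^*$ on all of $\cE$ for $x\in S$, and $Y_x=0$ on $\cE_x$ for $x\in S_0\setminus S$. These data satisfy \eqref{feasible}, because
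$$\Big\|\sum_{x\in S}\ell_x\otimes\theta(x)^*\xi_x\Big\|=\Big\|P_\cM\sum_{x\in S}k_x\otimes\xi_x\Big\|=\Big\|P_\cM\sum_{x\in S\cup S_0}k_x\otimes\xi_x\Big\|.$$
By Lemma \ref{tang}, $\theta$ extends to a contractive multiplier with $\theta(x)^*\cE_x=0$ for $x\in S_0\setminus S$. The same holds for $x\in S_0\cap S$ by \eqref{onS}. Thus $\Ran M_\theta\subseteq\cM$, so $M_\theta M_\theta^*\le P_\cM$ and
$$L(x,y)=k_\cM(x,y)-\ell(x,y)\theta(x)\theta(y)^*\succeq0 .$$
For $x\in S$ we have $L(x,x)=0$, and hence $L(x,z)=0$. Put $\theta_1=0$ on $S$ and $\theta_1(z)=(L(z,z)/\ell(z,z))^{1/2}$. The row $(\theta,\theta_1)$ satisfies \eqref{onS} on $S\cup\{z\}$.
\end{proof}

\begin{remark}
Thus a complete Pick pair is a Beurling-Lax-Halmos pair in the sense of \cite[Definition 1.1]{LMT} as soon as $\Mult(H_\ell)$-invariant subspaces are $\Mult(H_k)$-invariant. The sufficient condition in \cite[Section 1.3]{LMT} carries the same proviso, and it cannot be omitted. On $\bD$, put $t=z\overline w$, $\ell=e^t$ and $k=(1-t)^{-1}$. Shimorin's theorem \cite{Sh, MTs} says in particular that $(\ell,k)$ is a complete Pick pair if $k$ is a complete Nevanlinna-Pick kernel and $1-\ell/k\succeq0$. Here $1-\ell/k=\sum_{j\ge2}(j-1)t^j/j!$, so it applies. Multipliers of $H_\ell$ extend to bounded entire functions and are constant. Hence the space of constants in $H_k$ is $\Mult(H_\ell)$-invariant. It is not $\ell$-factorable, since $e^{-t}\not\succeq0$.
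\end{remark}

\section{Tuples of bounded defect do not suffice}
For $\ell=k$, condition (1) of Theorem \ref{main} can be cut down to a single tuple with defect of rank one, see Remark \ref{single}. One would like to have a similar reduction for pairs, to scalar valued invariant subspaces or at least to some fixed multiplicity. We show that there is none, even on the disc. Throughout this section $d=1$, $t=z\overline w$, and $m\ge2$ is fixed.

\subsection{A renorming of the Hardy space}
Choose $\rho>1$ with $6m(\rho-1)<1$. Since $m-1+\rho<m\rho$, we can choose $\sigma\in(1/\rho,1)$ so close to $1$ that
\begin{equation}\label{gap}
\frac{m-1+\rho}{\sigma}<R,\qquad\text{where } R=\rho(m-1+\sigma).
\end{equation}
Let $\nu_a=2^a(2m+3)$ for $1\le a\le m$. The differences $\nu_a-\nu_b$ with $a>b$ are distinct. Put
$$\omega_{\nu_a}=1/\rho,\qquad\omega_{\nu_a+a}=\sigma,\qquad\omega_{\nu_a+m+2}=\rho\qquad(1\le a\le m),$$
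and $\omega_j=1$ for all other $j\ge0$. Let $k=\sum_jt^j/\omega_j$, so that $\|z^j\|^2=\omega_j$. We write $M_z$ for the shift on any $H_k\otimes\cE$. It is power bounded, and $\|M_z\|^2=\sup_j\omega_{j+1}/\omega_j=\rho$.

We have $k=(1-t)^{-1}+q(t)$, where the polynomial $q$ has $3m$ non-zero coefficients, each of modulus at most $\rho-1$. Thus $|(1-t)q(t)|<1$ on $\overline\bD$, and $1/k=(1-t)/(1+(1-t)q)$ is holomorphic near $\overline\bD$. Hence $\sum|b_j|<\infty$ and $k$ is admissible.

The operator $G=\sum_{i=1}^mM_z^{*i}M_z^i$ acts on $z^j\otimes\cE$ as the scalar $(\omega_{j+1}+\dots+\omega_{j+m})/\omega_j$. This equals $R$ if $j$ is one of the $\nu_a$. Otherwise $\omega_j\ge\sigma$ and at most one term of the numerator exceeds $1$, so the scalar is at most the left side of \eqref{gap}.

\subsection{An inequality which detects multiplicity}
\begin{lemma}\label{gaplemma}
There is a constant $C>m^2/R$ such that, for every shift invariant $\cM\subseteq H_k\otimes\bC^{m-1}$, the restriction $B=M_z|_\cM$ satisfies
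$$I+BB^*+\dots+B^{m-1}B^{*(m-1)}\ge C\,B^mB^{*m}.$$
\end{lemma}

\begin{proof}
Let $h\in\cM$ be such that $f=B^{*m}h$ is a unit vector, and put $g_i=B^{*(m-i)}h$ for $1\le i\le m$. Since $B^{*i}g_i=f$,
\begin{equation}\label{moments}
\la g_i,z^{i+r}f\ra=\la f,z^rf\ra\qquad(r\ge0).
\end{equation}
Expanding the squares and using the case $r=0$, we get
\begin{equation}\label{squares}
\sum_{i=1}^m\|g_i\|^2-\frac{m^2}R=\sum_{i=1}^m\Big\|g_i-\frac mRz^if\Big\|^2+\frac{m^2}{R^2}\la(RI-G)f,f\ra .
\end{equation}
All terms on the right are non-negative. If the lemma fails, they tend to zero along a sequence of pairs $(\cM,h)$. By \eqref{gap}, the corresponding vectors $f$ approach the finite dimensional space $\Ker(RI-G)$. A subsequence converges in norm to a unit vector
$$f=\sum_{a=1}^mz^{\nu_a}\otimes\xi_a,\qquad\xi_a\in\bC^{m-1}.$$
By \eqref{moments} and \eqref{squares}, this limit satisfies
\begin{equation}\label{limit}
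\frac mR\la z^if,z^{i+r}f\ra=\la f,z^rf\ra\qquad(1\le i\le m,\ r\ge0).
\end{equation}
In particular, the left side does not depend on $i$.

For $r=0$ we have $\|z^if\|^2=\sum_a\|\xi_a\|^2-(1-\sigma)\|\xi_i\|^2$. So all the $\xi_i$ have the same norm, which is non-zero. For $r=\nu_a-\nu_b$ with $a>b$, distinctness of the differences gives
$$\la z^if,z^{i+r}f\ra=\omega_{\nu_a+i}\la\xi_a,\xi_b\ra .$$
The weight is $\sigma$ for $i=a$ and $1$ for the other $i$. Therefore $\la\xi_a,\xi_b\ra=0$. We have found $m$ non-zero orthogonal vectors in $\bC^{m-1}$, which is impossible.
\end{proof}

\begin{thm}\label{sharp}
For every $n\ge1$ there are unitarily invariant admissible kernels $k$ and $\ell$ on $\bD$ with the following properties. Every pure $1/k$-contraction $T$ with $\rank\Delta_T\le n$ admits a characteristic function through $\ell$. Some pure $1/k$-contraction with $\rank\Delta_T=n+1$ does not.
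\end{thm}

\begin{proof}
Take $m=n+1$, with $k$ and $C$ as above. Put $\ell=1/\pi(t)$, where
$$\pi(t)=1-\frac t\rho+\varepsilon t^2\big(1+t+\dots+t^{m-1}-Ct^m\big)$$
and $\varepsilon>0$ satisfies $\varepsilon(m+C)<1-1/\rho$ and $\varepsilon\sum_{i=1}^m(2\rho)^i\le1/(2\rho)$. By the first condition $\pi$ has no zeros on $\overline\bD$. The coefficients $\lambda_j$ of $\ell$, with $\lambda_0=1$ and $\lambda_j=0$ for $j<0$, obey
$$\lambda_j=\frac{\lambda_{j-1}}\rho-\varepsilon(\lambda_{j-2}+\dots+\lambda_{j-m-1})+\varepsilon C\lambda_{j-m-2}\qquad(j\geq 1).$$
The second condition gives $\lambda_j\ge\lambda_{j-1}/(2\rho)>0$ by induction. So $\ell$ is a kernel whose shift is bounded. It is admissible because $1/\ell$ is a polynomial.

Let $\rank\Delta_T\le m-1$, and regard $\cM=\Ker V_T^*$ as a subspace of $H_k\otimes\bC^{m-1}$. For $B=M_z|_\cM$, the vector $P_\cM(k_w\otimes\eta)$ lies in $\Ker(B^*-\overline w)$. Testing $BB^*\le\rho I$ and Lemma \ref{gaplemma} on sums of such vectors gives
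$$(1-t/\rho)k_\cM\succeq0,\qquad(1+t+\dots+t^{m-1}-Ct^m)k_\cM\succeq0 .$$
Hence $k_\cM/\ell=\pi k_\cM\succeq0$, and $T$ admits a characteristic function through $\ell$.

Next let $\cM\subseteq H_k\otimes\bC^m$ be the invariant subspace generated by $f=\sum_az^{\nu_a}\otimes e_a$, and let $T$ be the compression of $M_z$ to $\cM^\perp$. All constants lie in $\cM^\perp$. By Lemma \ref{compress}, $T$ is a pure $1/k$-contraction with $\rank\Delta_T=m$, and it admits a characteristic function through $\ell$ only if $\pi k_\cM\succeq0$. The vectors $z^jf$ are orthogonal, and their squared norms $W_j=\sum_a\omega_{\nu_a+j}$ satisfy
$$W_0=m/\rho,\qquad W_1=\dots=W_m=R/\rho,\qquad W_{m+1}=m,\qquad W_{m+2}=m\rho .$$
The $(1,1)$ entry of $k_\cM$ is $t^{\nu_1}\sum_jt^j/W_j$. In its product with $\pi$, the coefficient of $t^{\nu_1+m+2}$ is
$$\frac1{W_{m+2}}-\frac1{\rho W_{m+1}}+\varepsilon\Big(\sum_{j=1}^m\frac1{W_j}-\frac C{W_0}\Big)=\frac{\varepsilon\rho}m\Big(\frac{m^2}R-C\Big)<0 .$$
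So $\pi k_\cM$ is not positive semi-definite.
\end{proof}

\section*{Epilogue}
We have dealt only with pure tuples. We have also left aside the two remaining items of \cite[Theorem 1.2]{LMT}, which concern the hereditary functional calculus and approximation by polynomial multipliers.

We end with a by-product of Lemma \ref{tang}. For $z\in X$, let $k^z(x,y)=k(x,y)-k(x,z)k(z,y)/k(z,z)$ be the kernel of the functions in $H_k$ that vanish at $z$. The condition below is the existence of a \emph{Shimorin certificate}. McCullough and Tsikalas \cite{MTs} proved that it is sufficient for the complete Pick property, and that it is necessary for diagonal holomorphic pairs. It is in fact always necessary.

\begin{theorem*}
A pair $(\ell,k)$ of kernels on a set $X$ is a complete Pick pair if and only if, for every $z\in X$, there is a scalar function $p\succeq0$ on $X\times X$ with
$$k^z-pk\succeq0\qquad\text{and}\qquad p\ell-\ell^z\succeq0 .$$
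\end{theorem*}

\begin{proof}
Let $(\ell,k)$ be a complete Pick pair. The first inequality forces $p(x,x)\le1$, so by compactness it is enough to find $p$ on a finite set $S$. The pairs $(pk+p_1,\,p\ell-p_2)$ with $p,p_1,p_2\succeq0$ on $S$ form a convex cone. It is closed, since a bound on the first component bounds $p$ and $p_1$. If $(k^z,\ell^z)$ lies outside it, separation gives Hermitian matrices $F,G$ on $S$ with
$$F\succeq0,\qquad G\succeq0,\qquad Fk-G\ell\succeq0,\qquad\sum_{x,y\in S}(Fk^z-G\ell^z)(x,y)<0,$$
where products are entrywise. Write $F(x,y)=\la u_y,u_x\ra$ and $G(x,y)=\la v_y,v_x\ra$. Then $u_x=0$ forces $v_x=0$, and the data $\cE_x=\bC u_x$, $Y_xu_x=v_x$ satisfy \eqref{feasible}. Lemma \ref{tang} gives a contractive multiplier $\theta$ with $\theta(x)^*u_x=v_x$. Multiplication by $\theta$ preserves vanishing at $z$, so $k^zI-\ell^z\theta\theta^*\succeq0$. Testing on the $u_x$ gives $Fk^z-G\ell^z\succeq0$, a contradiction.

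For completeness we recall the converse. If $(W_x)$ satisfies the Pick condition on $S$ and $z\notin S$, then
$$k^zI-\ell^zWW^*=p\,(kI-\ell WW^*)+(k^z-pk)I+(p\ell-\ell^z)WW^*\succeq0\quad\text{on }S.$$
With $P$ as in Lemma \ref{tang}, this says that $k_x\otimes\xi\mapsto P(\ell_x\otimes W_x^*\xi)$ for $x\in S$, together with $k_z\otimes\xi\mapsto0$, defines a contraction. Parrott's theorem then provides $W_z$ such that the Pick condition holds on $S\cup\{z\}$. Repeating this extends the data to any finite set, with $\|W_x\|^2\le k(x,x)/\ell(x,x)$, and compactness gives a contractive multiplier on $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Graduate Studies in Mathematics 44, Amer. Math. Soc., 2002.

\bibitem{AE} J. Arazy and M. Engli\v{s}, \emph{Analytic models for commuting operator tuples on bounded symmetric domains}, Trans. Amer. Math. Soc. 355 (2003).

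\bibitem{BJ1} T. Bhattacharyya and A. Jindal, \emph{Complete Nevanlinna-Pick kernels and the characteristic function}, arXiv:2110.00223.

\bibitem{BJ2} T. Bhattacharyya and A. Jindal, \emph{Kernels with complete Nevanlinna-Pick factors and the characteristic function}, arXiv:2307.10595.

\bibitem{CHS} R. Clou\^atre, M. Hartz and D. Schillo, \emph{A Beurling-Lax-Halmos theorem for spaces with a complete Nevanlinna-Pick factor}, arXiv:1905.05804.

\bibitem{DH} K. R. Davidson and R. Hamilton, \emph{Nevanlinna-Pick interpolation and factorization of linear functionals}, Integral Equations Operator Theory 70 (2011).

\bibitem{EHP} M. Engli\v{s}, S. Hazra and P. Pramanick, \emph{Complete Nevanlinna-Pick property of $\mathbb K$-invariant reproducing kernels}, arXiv:2603.05166.

\bibitem{GLTZ} C. Gu, S. Luo, G. Tsikalas and M. Zhou, \emph{When do kernels admit characteristic functions?}, arXiv:2607.27799.

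\bibitem{HR} R. Hamilton and M. Raghupathi, \emph{The Toeplitz corona problem for algebras of multipliers on a Nevanlinna-Pick space}, Indiana Univ. Math. J. 61 (2012).

\bibitem{LMT} S. Luo, S. McCullough and G. Tsikalas, \emph{Beurling criteria for reproducing kernels}, arXiv:2607.25088.

\bibitem{McT} S. McCullough and T. T. Trent, \emph{Invariant subspaces and Nevanlinna-Pick kernels}, J. Funct. Anal. 178 (2000).

\bibitem{MTs} S. McCullough and G. Tsikalas, \emph{The complete Pick property for pairs of kernels and Shimorin's factorization}, arXiv:2405.16319.

\bibitem{P} S. Parrott, \emph{On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting theorem}, J. Funct. Anal. 30 (1978).

\bibitem{RW} M. Raghupathi and B. D. Wick, \emph{Duality, tangential interpolation, and Toeplitz corona problems}, Integral Equations Operator Theory 68 (2010).

\bibitem{Sh} S. Shimorin, \emph{Commutant lifting and factorization of reproducing kernels}, J. Funct. Anal. 224 (2005).

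\end{thebibliography}

\end{document}
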